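\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Difference torsors via cocycles and extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\mc}{\mathcal}
\newcommand{\ra}{\longrightarrow}
\newcommand{\tw}[1]{{}^{\sigma}\!#1}
\newcommand{\rx}{\mathrm{Sh}^{\sigma}(X)}
\newcommand{\phs}{\mathrm{PHS}^{\sigma}}
\newcommand{\phsh}{\mathrm{PHSh}^{\sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
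\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{abstract}
We give a short direct proof of the theorem of Cha{\l}upnik and Kowalski that difference torsors are classified by right difference cohomology. It uses neither injective objects nor spectral sequences. We also prove their exact sequence for higher difference Galois cohomology, over any difference field.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
In this paper, we simplify the cohomological classification of difference torsors. Let $X$ be a scheme with an endomorphism $\sigma$. A \emph{difference group scheme} is a group scheme $G$ over $X$ with a homomorphism to its base change $\tw G$, and a \emph{difference torsor} is a $G$-torsor $P$ with a compatible morphism $P\to\tw P$. To classify such torsors, Cha{\l}upnik and Kowalski \cite{CK} introduced \emph{right difference sheaves}, which are sheaves $\mc F$ with a morphism $\mc F\to\sigma^*\mc F$. Their main theorem provides isomorphisms
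$$\phs(G/X)\cong\check H^1_\sigma(X,G)\cong H^1_\sigma(X,G)$$
between the set of classes of difference torsors, difference \v Cech cohomology and, for commutative $G$, difference sheaf cohomology \cite[Theorems 6.10, 7.2, 7.6 and Corollary 7.7]{CK}. (We use the numbering of the arXiv version.)

Most of the work in \cite{CK} goes into the second isomorphism. Injective right difference sheaves are obtained from a cardinality argument, the functor of sections is factored through representations of a quiver, and the spectral sequences of two bicomplexes are compared. None of this is needed. A difference structure on a torsor is an equivariant map $P\to\sigma^*P$, and $\sigma^*$ commutes with the constructions in the two classical descriptions of $P$: by gluing along a cocycle, and as the fibre over $1$ of an extension of $\Zz$. Hence each description has a direct difference version (Propositions \ref{cech} and \ref{ext}), and these give the whole theorem (Theorem \ref{main}).

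The paper \cite{CK} also relates higher difference Galois cohomology to ordinary Galois cohomology by a short exact sequence \cite[Theorem 7.11]{CK}. It is deduced there from a statement about arbitrary sites, which turns out to fail in degree two (Example \ref{etale}). We prove the sequence for the flat site, where it is needed, with no restriction on the difference field (Theorem \ref{higher} and Corollary \ref{galois}).

We now indicate what we take from earlier work. The two descriptions of ordinary torsors are standard; see \cite[Section III.4]{Milne} and \cite[Tag 03AJ]{Stacks}. Encoding a difference torsor by a $1$-cocycle and a $0$-cochain is the idea sketched in the proof of \cite[Theorem 4.5]{CK}. Difference torsors were also classified by Bachmayr and Wibmer \cite{BW}, in the affine case and by cocycles over difference algebras, and by Toma\v si\'c \cite[Section 20.2]{Tom}, by the cohomology of a topos attached to a difference scheme. Those cohomology theories are defined differently from the one considered here. Exact sequences similar to Theorem \ref{higher} are due to Gothen and King \cite{GK} and to Mozgovoy \cite{Moz}. In our situation, their method would require an exact left adjoint of $\sigma^*$. The ``telescopes'' in Proposition \ref{inj} replace the free objects which such an adjoint would supply.

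The paper is organized as follows. Section \ref{secconv} fixes the setting. Section \ref{sector} contains the complete proof of the classification. Section \ref{sechigh}, on which the classification does not depend, treats higher degrees.

\section{Notation and conventions}\label{secconv}
We write $\tw Y$ for the base change of an $X$-scheme $Y$ along $\sigma$. As in \cite{CK}, sites are small relative to a fixed universe, and we work in the following setting.

\begin{assumption}
We are given a scheme $X$, an arbitrary endomorphism $\sigma$ of $X$, and a subcanonical site $\mathbf C(X)$ of $X$-schemes which contains $X$ and has fibre products. The functor $Y\mapsto\tw Y$ maps this site to itself and preserves fibre products and coverings.
\end{assumption}

The main example is the flat site $\mathbf F(X)$ of \cite{Milne}, whose objects are locally of finite type over $X$. We use the following standard facts and conventions.
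\begin{itemize}
\item The functor $\sigma^*$ on sheaves of sets commutes with colimits and finite limits \cite[Tag 00X6]{Stacks}. Thus it preserves epimorphisms, groups, torsors and free abelian sheaves $\Zz[-]$, and it is exact on abelian sheaves.

\item We identify an object $Y$ of the site with the sheaf it represents. Since
$$\Hom(\sigma^*Y,\mc F)=(\sigma_*\mc F)(Y)=\mc F(\tw Y),$$
we have $\sigma^*Y=\tw Y$, naturally in $Y$. So we may write $\tw{\mc F}$ and $\tw f$ for $\sigma^*$ applied to any sheaf $\mc F$ or morphism $f$. A global section $a:X\to\mc F$ gives a global section $\tw a$ of $\tw{\mc F}$.

\item Formulas with variables are identities between sections over any object of the site. Groups act on the left.
\end{itemize}

\section{Difference torsors}\label{sector}
In this section, we describe difference torsors first by cocycles and then by extensions, and we deduce the classification.

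\subsection{Definitions}
All structure morphisms below are denoted by $\varphi$, with a subscript where it helps.

\begin{definition}\label{defs}
\begin{enumerate}
\item A \emph{right difference sheaf} of sets (resp. groups) is a sheaf $\mc F$ of sets (resp. groups) with a morphism $\varphi:\mc F\to\tw{\mc F}$. Morphisms $f$ between them are required to satisfy $\varphi\circ f=\tw f\circ\varphi$.

\item Let $\mc G$ be a right difference sheaf of groups. A \emph{difference $\mc G$-torsor} is a sheaf $\mc G$-torsor $\mc P$ with a morphism $\varphi:\mc P\to\tw{\mc P}$ such that
$$\varphi(gp)=\varphi(g)\varphi(p).$$
Their isomorphism classes form a set $\phsh(\mc G/X)$, pointed by the class of $\mc G$.
\end{enumerate}
\end{definition}

Item (2) agrees with \cite[Definition 7.1]{CK}. Indeed, equivariant maps $\mc P\to\tw{\mc P}$ correspond to morphisms of $\tw{\mc G}$-torsors $(\varphi_{\mc G})_*\mc P\to\tw{\mc P}$, and every morphism of torsors is invertible. If $\mc G$ is commutative, the \emph{sum} of $\mc P$ and $\mc P'$ is the quotient of $\mc P\times\mc P'$ by the antidiagonal action of $\mc G$, with the structure induced by $\varphi\times\varphi$.

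Let $\rx$ be the category of right difference sheaves of abelian groups. As $\sigma^*$ is exact and commutes with colimits, kernels and colimits in $\rx$ are formed on the underlying sheaves. So $\rx$ is abelian, and its filtered colimits are exact. The constant sheaf $\Zz=\tw{\Zz}$, with $\varphi$ the identity, is an object of $\rx$. The \emph{right difference cohomology} of $\mc F\in\rx$ is
$$H^n_\sigma(X,\mc F):=\Ext^n_{\rx}(\Zz,\mc F).$$
We take $\Ext$ in the sense of Yoneda. When there are enough injectives, it agrees with the derived functor used in \cite{CK}.

\subsection{Torsors and cocycles}
Let $\mc G$ be a right difference sheaf of groups. For a covering $\mc U=(U_i\to X)$, let $U$ be the coproduct of the sheaves $U_i$. Then $U\to X$ and $\tw U\to X$ are epimorphisms. The variables $u,u',u''$ range over $U$, and $v,v'$ range over $\tw U$.

\begin{definition}
A \emph{difference cocycle} on $\mc U$ is a pair of morphisms $c:U\times U\to\mc G$ and $b:U\times\tw U\to\tw{\mc G}$ such that
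\begin{align}
c(u,u')\,c(u',u'')&=c(u,u''),\label{c1}\\
\varphi(c(u,u'))\,b(u',v')&=b(u,v)\,\tw c(v,v').\label{c2}
\end{align}
A morphism $a:U\to\mc G$ acts on difference cocycles, sending $(c,b)$ to
\begin{equation}\label{cob}
\big(a(u)\,c(u,u')\,a(u')^{-1},\ \ \varphi(a(u))\,b(u,v)\,\tw a(v)^{-1}\big).
\end{equation}
The set of orbits, pointed by $(1,1)$, is $\check H^1_\sigma(\mc U,\mc G)$. Its colimit over all coverings is $\check H^1_\sigma(X,\mc G)$.
\end{definition}

This spells out the definition of \cite{CK}. In the commutative case, put $\delta=\sigma^*-\varphi$ and let $\partial$ be the \v Cech differential. Then \eqref{c1} and \eqref{c2} read $\partial c=0$ and $\partial b=\delta c$, while \eqref{cob} subtracts $(\partial a,\delta a)$. So we get the first cohomology group of the two-row bicomplex
$$\delta:\check C^*(\mc U,\mc G)\ra\check C^*(\mc U\times_X\tw{\,\mc U},\tw{\mc G})$$
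of \cite[Section 6.2]{CK}.

\begin{prop}\label{cech}
The set $\check H^1_\sigma(\mc U,\mc G)$ classifies the difference $\mc G$-torsors which admit a morphism of sheaves $x:U\to\mc P$. Consequently, there is an isomorphism of pointed sets
$$\phsh(\mc G/X)\cong\check H^1_\sigma(X,\mc G),$$
and it is additive if $\mc G$ is commutative.
\end{prop}

\begin{proof}
Given $(\mc P,x)$, there are unique $c$ and $b$ with
\begin{equation}\label{cb}
x(u)=c(u,u')\,x(u'),\qquad \varphi(x(u))=b(u,v)\,\tw x(v).
\end{equation}
The first equation implies \eqref{c1}. Expressing $\varphi(x(u))$ in terms of $\tw x(v')$, once through $x(u')$ and once through $\tw x(v)$, gives \eqref{c2}. The other choices of $x$ are the products $a\cdot x$ for $a:U\to\mc G$, and such a change replaces $(c,b)$ by \eqref{cob}.

It remains to see that each cocycle $(c,b)$ comes from a pair $(\mc P,x)$ which is unique up to isomorphism. The first equation in \eqref{cb} forces
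$$\mc P=(\mc G\times U)/\!\sim,\qquad (g,u)\sim(g\,c(u,u'),u'),\qquad x(u)=[1,u].$$
By \eqref{c1}, $\sim$ is an equivalence relation and $\mc P$ is isomorphic to $\mc G$ over each $U_i$, so $\mc P$ is a torsor. The second equation in \eqref{cb} forces
\begin{equation}\label{glue}
\varphi(g\,x(u))=\varphi(g)\,b(u,v)\,\tw x(v).
\end{equation}
The map $\mc G\times U\times\tw U\to\mc P$ sending $(g,u,v)$ to $g\,x(u)$ is an epimorphism. Two triples have the same image exactly when they are of the form $(g,u,v)$ and $(g\,c(u,u'),u',v')$. The right-hand side of \eqref{glue} has the same value on both, since \eqref{c2} gives
$$\varphi(c(u,u'))\,b(u',v')\,\tw x(v')=b(u,v)\,\tw c(v,v')\,\tw x(v')=b(u,v)\,\tw x(v).$$
Hence \eqref{glue} defines a morphism $\mc P\to\tw{\mc P}$, which is equivariant by its formula. This proves the first assertion.

Refining $\mc U$ restricts $x$ and does not change $\mc P$. So the transition maps are inclusions between subsets of $\phsh(\mc G/X)$. These subsets exhaust it, because torsors have local sections. Finally, $(\mc G,1)$ has the cocycle $(1,1)$, and in the commutative case the section $(x,x')$ of $\mc P+\mc P'$ has the cocycle $(c+c',b+b')$.
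\end{proof}

\subsection{Torsors and extensions}
For an extension $0\to\mc F\to\mc E\to\Zz\to0$ of abelian sheaves, we call the preimage of $1\in\Zz$ the \emph{fibre} of $\mc E$. It is an $\mc F$-torsor.

\begin{prop}\label{ext}
For $\mc F\in\rx$, taking the fibre gives an isomorphism of groups
$$H^1_\sigma(X,\mc F)\cong\phsh(\mc F/X).$$
\end{prop}

\begin{proof}
We begin with ordinary sheaves. Every $\mc F$-torsor $\mc P$ is the fibre of an extension, namely
$$\mc E=(\mc F\oplus\Zz[\mc P])\,/\,\langle\,[f+p]-[p]-f\,\rangle,$$
since a local section of $\mc P$ identifies this sheaf with $\mc F\oplus\Zz$. Moreover, every extension $\mc E$ with fibre $\mc P$ has the following property.
\begin{itemize}
\item[$(*)$] Let $\alpha:\mc F\to\mc A$ be a homomorphism of abelian sheaves, and let $\beta:\mc P\to\mc A$ satisfy $\beta(f+p)=\alpha(f)+\beta(p)$. Then there is a unique homomorphism $\mc E\to\mc A$ extending $\alpha$ and $\beta$.
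\end{itemize}
Indeed, locally $\mc E=\mc F\oplus\Zz p$ for a section $p$ of $\mc P$, and the map must be $f+np\mapsto\alpha(f)+n\beta(p)$. This does not depend on $p$, so the local maps glue. In particular, isomorphisms of extensions correspond to isomorphisms of their fibres.

Now, $\tw{\mc E}$ is an extension of $\Zz$ by $\tw{\mc F}$ with fibre $\tw{\mc P}$. Making $\mc E$ an extension in $\rx$ means choosing a homomorphism $\mc E\to\tw{\mc E}$ which extends $\varphi_{\mc F}$ and maps $\mc P$ to $\tw{\mc P}$. By $(*)$, this is the same as making $\mc P$ a difference torsor. By the uniqueness in $(*)$, an isomorphism of extensions commutes with $\varphi$ if and only if it does so on the fibres. Thus our map is bijective. It is additive, because the fibre of a Baer sum is the product of the two fibres modulo the antidiagonal action of $\mc F$.
\end{proof}

\subsection{Difference group schemes}
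Let $G$ be a flat group scheme, locally of finite type over $X$, with a homomorphism $\sigma_G:G\to\tw G$. Then $G$ is a right difference sheaf of groups on $\mathbf F(X)$. Let $\phs(G/X)$ be the set of isomorphism classes of pairs $(P,\sigma_P)$, where the scheme $P$ is a $G$-torsor for the flat topology and $\sigma_P:P\to\tw P$ is a $\sigma_G$-equivariant $X$-morphism.

\begin{theorem}\label{main}
\begin{enumerate}
\item For any right difference sheaf of groups $\mc G$ on $\mathbf C(X)$, we have an isomorphism of pointed sets
$$\phsh(\mc G/X)\cong\check H^1_\sigma(X,\mc G).$$
If $\mc G$ is commutative, it is an isomorphism of groups, and both groups are isomorphic to $H^1_\sigma(X,\mc G)$.

\item Let $\mathbf C(X)=\mathbf F(X)$ and let $(G,\sigma_G)$ be as above. Assume that all sheaf $G$-torsors are representable. Then
$$\phs(G/X)\cong\phsh(G/X)\cong\check H^1_\sigma(X,G).$$
If $G$ is commutative, these are groups isomorphic to $H^1_\sigma(X,G)$.
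\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) is Propositions \ref{cech} and \ref{ext}. In item (2), scheme torsors and sheaf torsors form equivalent categories, by the assumption and Yoneda's lemma. Since $\sigma^*P=\tw P$ naturally in $P$, the equivariant scheme morphisms $P\to\tw P$ are exactly the structures of Definition \ref{defs}(2), and the two notions of isomorphism coincide. Now item (1) applies.
\end{proof}

The representability assumption is the one made in \cite[Section 7.1]{CK}. It holds in the cases of \cite[Theorem III.4.3]{Milne}, for example when $G$ is affine over $X$. For affine $G$ over a difference field, the set $\phs(G/X)$ is also classified by the cohomology set of \cite{BW}, which is therefore isomorphic to $\check H^1_\sigma(X,G)$.

For $\mc F\in\rx$, we write
$$\delta^n:=\sigma^*-\varphi_*:H^n(X,\mc F)\ra H^n(X,\tw{\mc F}).$$
Its kernel and cokernel are the ``invariants'' and ``coinvariants'' of \cite{CK}. Note that $H^0_\sigma(X,\mc F)=\ker\delta^0$.

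\begin{cor}\label{low}
For $\mc F\in\rx$, there is an exact sequence
$$0\ra\coker\delta^0\ra H^1_\sigma(X,\mc F)\ra\ker\delta^1\ra0.$$
\end{cor}

\begin{proof}
Forgetting $\varphi$ maps $\phsh(\mc F/X)$ to $H^1(X,\mc F)$. The image consists of the torsors with $(\varphi_{\mc F})_*\mc P\cong\tw{\mc P}$, so it is $\ker\delta^1$. By Proposition \ref{cech}, the kernel is $\check H^1_\sigma(\{X\},\mc F)=\coker\delta^0$.
\end{proof}

\begin{remark}
Propositions \ref{cech} and \ref{ext} hold with the same proofs for \emph{left} difference sheaves, whose structure morphisms are $\varphi:\tw{\mc F}\to\mc F$. One defines $b$ by $\varphi(\tw x(v))=b(v,u)\,x(u)$, and one applies $(*)$ to $\tw{\mc E}$. This gives \cite[Theorem 4.5]{CK} as well.
\end{remark}

\section{Higher difference cohomology}\label{sechigh}
In this section, we extend Corollary \ref{low} to all degrees. Except in Example \ref{etale}, we assume that $\mathbf C(X)=\mathbf F(X)$, that $X=\spec(R)$ with $R$ noetherian, and that $\sigma=\spec(s)$ for an arbitrary endomorphism $s$ of $R$.

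\subsection{Injective right difference sheaves}
By an \emph{affine cover}, we mean a faithfully flat morphism $U\to V$ between affine objects of $\mathbf F(X)$. We write $U^{[n]}$ for the $(n+1)$-fold fibre product of $U$ over $V$. We need three classical facts.
\begin{itemize}
\item[(a)] Sheaves on $\mathbf F(X)$ are the same as presheaves on its affine objects which take finite disjoint unions to products and satisfy descent along affine covers \cite[Proposition II.1.5]{Milne}.

\item[(b)] If a ring $A$ is a filtered colimit of rings $A_i$, then every faithfully flat, finitely presented $A$-algebra is the base change of such an algebra over some $A_i$ \cite[8.8.2, 8.10.5, 11.2.6]{EGA}.

\item[(c)] If the higher \v Cech cohomology of an abelian sheaf $\mc F$ vanishes for all affine covers, then $H^n(X,\mc F)=0$ for $n>0$. This is Cartan's criterion \cite[Tag 03F9]{Stacks}.
\end{itemize}

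\begin{lemma}\label{descend}
Let $\mc F$ be an abelian sheaf, $n\geqslant0$, and let $y:U^{[n]}\to\tw{\mc F}$ be a \v Cech cocycle for an affine cover $U\to V$. Then there are an affine cover $U'\to V'$, a morphism of covers from $U\to V$ to $\tw U'\to\tw V'$, and a cocycle $z:U'^{[n]}\to\mc F$ such that $y$ is the pullback of $\tw z$.
\end{lemma}

\begin{proof}
For an $R$-algebra $A$, let $A_s$ be the same ring with the structure map precomposed with $s$. The $X$-morphisms $\spec(A)\to\tw{\spec(C)}$ are the $R$-homomorphisms $C\to A_s$. Hence the presheaf inverse image $\mc F'$ of $\mc F$ is given on affine objects by
$$\mc F'(A)=\varinjlim_{C\to A_s}\mc F(C),$$
where $C$ is finitely generated over $R$. Such a $C$ is finitely presented. So $\mc F'(A)=\varinjlim\mc F(A_i)$ whenever $A_s$ is a filtered colimit of finitely generated $R$-algebras $A_i$. In particular, $\mc F'$ preserves finite products of rings.

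Let $V=\spec(A)$ and $U=\spec(B)$, and let $A_i$ range over the finitely generated subalgebras of $A_s$. By (b), we have $B=A\otimes_{A_0}B_0$ for some index $0$ and some faithfully flat, finitely presented $A_0$-algebra $B_0$. Put $B_i=A_i\otimes_{A_0}B_0$ for $i\geqslant0$. Tensor powers commute with filtered colimits. So the augmented \v Cech complex of $\mc F'$ for $A\to B$ is the filtered colimit of those of $\mc F$ for $A_i\to B_i$. As filtered colimits are exact, $\mc F'$ satisfies descent, and $\mc F'=\tw{\mc F}$ by (a). For the same reason, $y$ comes from a cocycle for some $A_i\to B_i$.
\end{proof}

\begin{prop}\label{inj}
The category $\rx$ has enough injectives. If $\mc J\in\rx$ is injective, then $H^n(X,\mc J)=H^n(X,\tw{\mc J})=0$ for $n>0$.
\end{prop}

\begin{proof}
Let $\mc F\in\rx$, and let $z_0$ be a \v Cech $n$-cocycle of $\mc F$ for an affine cover $U_0\to V_0$. We apply Lemma \ref{descend} to $\varphi(z_0)$ and iterate. This gives affine covers $U_m\to V_m$, each mapping to $\tw U_{m+1}\to\tw V_{m+1}$, and cocycles $z_m$ such that $\varphi(z_m)$ is the pullback of $\tw z_{m+1}$. The ``telescopes''
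$$U=\coprod_{m\geqslant0}U_m,\qquad V=\coprod_{m\geqslant0}V_m$$
are thus right difference sheaves of sets, and $U\to V$ is a morphism of such. It is an epimorphism of sheaves, so the complex
$$\cdots\ra\Zz[U^{[1]}]\ra\Zz[U^{[0]}]\ra\Zz[V]\ra0$$
in $\rx$ is exact. Since $U^{[n]}=\coprod_m U_m^{[n]}$, the family $z=(z_m)$ is an $n$-cocycle of $\Hom_{\rx}(\Zz[U^{[*]}],\mc F)$.

Take $n=0$ and $U_0=V_0$. We see that every section of $\mc F$ over an affine object lies in the image of a morphism from some $\Zz[U]$. Up to isomorphism, these objects form a set. So $\rx$ has a generator and exact filtered colimits, hence enough injectives \cite[Th\'eor\`eme 1.10.1]{Toh}.

Take now $n>0$ and $\mc F=\mc J$ injective. Then $z$ is a coboundary, and so is its component $z_0$. Thus $\mc J$ has no higher \v Cech cohomology for affine covers. By Lemma \ref{descend}, neither has $\tw{\mc J}$, and (c) finishes the proof.
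\end{proof}

\subsection{Higher difference Galois cohomology}

\begin{theorem}\label{higher}
For $\mc F\in\rx$ and $n>0$, there is an exact sequence
$$0\ra\coker\delta^{n-1}\ra H^n_\sigma(X,\mc F)\ra\ker\delta^n\ra0.$$
\end{theorem}

\begin{proof}
Choose an injective resolution $\mc F\to\mc J^*$ in $\rx$. By Corollary \ref{low}, $\delta^0$ is onto for each injective object. So we have an exact sequence of complexes
$$0\ra\Hom_{\rx}(\Zz,\mc J^*)\ra\Gamma(X,\mc J^*)\xrightarrow{\ \sigma^*-\varphi\ }\Gamma(X,\tw{\mc J^*})\ra0.$$
By Proposition \ref{inj}, $\mc J^*$ and $\tw{\mc J^*}$ are acyclic resolutions of the sheaves $\mc F$ and $\tw{\mc F}$. Hence the last map induces $\delta^n$ on cohomology, and the long exact sequence gives the result.
\end{proof}

For a commutative difference group scheme $G$ over a difference field $(\ka,s)$, the \emph{difference Galois cohomology} $H^n_\sigma(\ka,G)$ is $H^n_\sigma(\spec(\ka),G)$, computed on the flat site \cite[Definition 7.9]{CK}.

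\begin{cor}\label{galois}
Assume that $G$ is smooth and quasi-projective over $\ka$. Let $H^m(\ka,G)^\sigma$ and $H^m(\ka,G)_\sigma$ be the kernel and the cokernel of the map
$$s_*-(\sigma_G)_*:H^m(\ka,G)\ra H^m(\ka,\tw G)$$
of Galois cohomology groups. For $n>0$, there is an exact sequence
$$0\ra H^{n-1}(\ka,G)_\sigma\ra H^n_\sigma(\ka,G)\ra H^n(\ka,G)^\sigma\ra0.$$
\end{cor}

\begin{proof}
For smooth, quasi-projective, commutative group schemes, the canonical map from \'etale to flat cohomology is an isomorphism \cite[Theorem III.3.9]{Milne}. It commutes with homomorphisms and with base change. The \'etale cohomology of $\spec(\ka)$ is Galois cohomology, so this is a special case of Theorem \ref{higher}.
\end{proof}

The sequence of Theorem \ref{higher} is asserted for all sites in \cite[Theorem 6.6]{CK}. The proof relies on \cite[Lemma 6.3]{CK}, where the proposed embedding commutes with the structure morphisms only if $\varphi_{\mc F}=0$. The following example, which is not used above, shows that some restriction on the site is unavoidable.

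\begin{example}\label{etale}
Consider the small \'etale site of $\ka=\mathbb C(t_0,t_1,\ldots)$, where $s$ fixes $\mathbb C$ and $s(t_i)=t_{i+1}$. Give $\mu_2$ the structure $\varphi=0$, and embed it into an injective $\mc J\in\rx$, which exists by \cite[Corollary 5.8]{CK}. Suppose that the sequence is exact for $\mc J$ and $n=2$. Then $\delta^1$ is onto. So the image $c\in H^1(X,\tw{\mc J})$ of the Kummer class of $t_0$ can be written as
$$c=\sigma^*e-d,\qquad d=\varphi_*e,\qquad e\in H^1(X,\mc J).$$
Since $\varphi$ kills $\mu_2$, we have $(\tw\varphi)_*c=0$, that is, $\sigma^*d=(\tw\varphi)_*d$. By induction, each $(\sigma^*)^md$ is the image of $e$ under a morphism of sheaves.

Let $\ka(\theta)$ be a finite extension killing $e$, and choose $m$ such that $\theta$ is algebraic over $\mathbb C(t_0,\ldots,t_{m-1})$. Let $K$ be the algebraic closure of $\mathbb C(t_i:i\neq m)$ and let $L=K(t_m)$. The class $(\sigma^*)^md$ vanishes over $L$, because $\ka(\theta)\subseteq L$. Since $s^{m+1}(\ka)\subseteq K$, the class $(\sigma^*)^{m+1}e$ vanishes over $L$ too, and the sheaf $(\sigma^*)^{m+1}\mc J$ is constant there. Therefore $(\sigma^*)^mc$ vanishes over $L$. But this class is the image of the Kummer class of $t_m$, and an inclusion of trivial Galois modules is injective on $H^1$. Hence $t_m$ is a square in $K(t_m)$, a contradiction.
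\end{example}

\begin{thebibliography}{99}

\bibitem{BW} A. Bachmayr and M. Wibmer, \emph{Torsors for difference algebraic groups}, arXiv:1607.07035.

\bibitem{CK} M. Cha{\l}upnik and P. Kowalski, \emph{Difference sheaves and torsors}, Fund. Math. \textbf{260} (2023), 111--161; arXiv:1912.06886.

\bibitem{GK} P. B. Gothen and A. D. King, \emph{Homological algebra of twisted quiver bundles}, J. London Math. Soc. (2) \textbf{71} (2005), 85--99.

\bibitem{Toh} A. Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. (2) \textbf{9} (1957), 119--221.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{Milne} J. S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem{Moz} S. Mozgovoy, \emph{Quiver representations in abelian categories}, arXiv:1811.12935.

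\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Tom} I. Toma\v si\'c, \emph{A topos-theoretic view of difference algebra}, arXiv:2001.09075.

\end{thebibliography}

\end{document}
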